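\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mrm}[1]{\mathrm{#1}}
\newcommand{\isot}{\cong_{\mrm{top}}}
\newcommand{\isoa}{\cong_{\mrm{abs}}}
\newcommand{\closed}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
Topological isomorphism between oligomorphic groups is an essentially countable Borel equivalence relation, and it is smooth under weak elimination of imaginaries. We prove that isomorphism of the same groups as abstract groups is not even analytic: equality of $K_\sigma$ subsets of the Cantor space is Borel reducible to it. We also construct a single abstract group whose oligomorphic topologies are as hard to classify as all oligomorphic groups together. In particular, there are continuum many pairwise non-bi-interpretable $\omega$-categorical structures with isomorphic automorphism groups, where Evans and Hewitt had found two. Both results follow from a theorem which turns finitely generated modules into oligomorphic groups, so that the topological group remembers exactly the module and the abstract group remembers exactly its dual.
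\end{abstract}

\title[The Abstract Isomorphism Problem for Oligomorphic Groups]{The Abstract Isomorphism Problem for Oligomorphic Groups is not Analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Two questions about automorphism groups of $\omega$-categorical structures meet in this paper. One comes from descriptive set theory and asks how hard it is to decide whether two such groups are isomorphic. The other comes from model theory and asks how much of a structure can be recovered from its automorphism group when the topology is forgotten. We recall the relevant notions first.

Let $E$ and $E'$ be equivalence relations on standard Borel spaces. We write $E \leq_B E'$, and say that $E$ is \emph{Borel reducible} to $E'$, if some Borel map $f$ satisfies $x\,E\,y \Leftrightarrow f(x)\,E'\,f(y)$. The relation $E$ is \emph{smooth} if it reduces to equality on the reals. Among the Borel equivalence relations with countable classes there is a $\leq_B$-largest one, denoted $E_\infty$. It is realized by the shift action of the free group $F$ of rank two on $2^F$ \cite{DJK}. Far above $E_\infty$ lie isomorphism of countable structures and topological isomorphism of Polish groups, which are not Borel but are still analytic. A relation which is not analytic cannot be reduced to either of them. One such relation is \emph{equality of $K_\sigma$ sets}. It is defined on sequences of closed subsets of $2^\omega$ by
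$$(K_n)_{n<\omega} =_{K_\sigma} (L_n)_{n<\omega} \;\Leftrightarrow\; \bigcup_{n<\omega} K_n = \bigcup_{n<\omega} L_n.$$

By an \emph{oligomorphic group} we mean a closed subgroup of $\mrm{Sym}(\omega)$ with finitely many orbits on $\omega^n$ for every $n$. These are the automorphism groups of countable $\omega$-categorical structures, and they form a standard Borel space under the Effros Borel structure \cite{KNT}. There are two natural notions of isomorphism on this space. We write $G \isot H$ for isomorphism of topological groups and $G \isoa H$ for isomorphism of abstract groups. By the theorem of Coquand, Ahlbrandt and Ziegler \cite{AZ}, the first one corresponds to bi-interpretability of the structures.

The study of the complexity of $\isot$ began in \cite{KNT}. Nies, Schlicht and Tent \cite{NST} showed that it is Borel and that ${\isot} \leq_B E_\infty$, and they asked for lower bounds. Paolini \cite{Pao} proved that $\isot$ is smooth on structures with weak elimination of imaginaries. Nies and Paolini \cite{NP} proved smoothness for further classes, among them the structures without algebraicity. See \cite{FP} for a related result on clones.

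The comparison of $\isoa$ with $\isot$ is the classical reconstruction problem. The two relations agree on groups with the small index property \cite{Las, HHLS}, and on the groups covered by Rubin's method \cite{Rub}. They do not agree in general: Evans and Hewitt \cite{EH} found two oligomorphic groups which are isomorphic abstractly but not topologically. Bodirsky, Evans, Kompatscher and Pinsker \cite{BEKP} later obtained such a pair for endomorphism monoids. These examples differ by a finite cover, and they leave room for the hope that $\isoa$ is only a mild coarsening of $\isot$. To our knowledge it was not known whether $\isoa$ is Borel, nor whether one of its classes can contain uncountably many $\isot$-classes. We show that the two relations are very far apart.

\begin{theorem}\label{main_theorem}
The abstract isomorphism relation between oligomorphic groups is not analytic. More precisely, equality of $K_\sigma$ sets is Borel reducible to it, and there is an oligomorphic group whose abstract isomorphism class is $\boldsymbol{\Pi}^1_1$-hard.
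\end{theorem}

\begin{corollary}\label{main_corollary}
Every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to $\isoa$, and so is equality of countable sets of reals. The relation $\isoa$ is not Borel reducible to any analytic equivalence relation. In particular ${\isot} <_B {\isoa}$.
\end{corollary}

Our second theorem measures how much is lost when the topology is forgotten. It says that the upper bound of \cite{NST} is attained even when the abstract group is held fixed. In this sense the failure of reconstruction is as bad as it can be.

\begin{theorem}\label{second_theorem}
There is a Borel family $(G_y : y \in 2^F)$ of oligomorphic groups such that:
\begin{enumerate}[(1)]
\item $G_y \isoa G_{y'}$ for all $y, y' \in 2^F$;
\item $G_y \isot G_{y'}$ if and only if $y\, E_\infty\, y'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{continuum}
There are $2^{\aleph_0}$ pairwise non-bi-interpretable countable $\omega$-categorical structures whose automorphism groups are all isomorphic.
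\end{corollary}

Both theorems come from a translation of module theory into the theory of oligomorphic groups. If $X$ is a left module over a group algebra $\mathbb{F}_p[\Lambda]$, we let $X^* = \mrm{Hom}_{\mathbb{F}_p}(X, \mathbb{F}_p)$. This is a right module, and it is compact in the topology of pointwise convergence. The topological module $X^*$ determines $X$, while the abstract module $X^*$ in general does not.

\begin{theorem}\label{realization}
Let $p$ be a prime and $\Lambda$ a finitely generated group. To every finitely generated $\mathbb{F}_p[\Lambda]$-module $X$ one can assign an oligomorphic group $G(X)$ so that:
\begin{enumerate}[(1)]
\item $G(X) \isot G(Y)$ if and only if $X \cong Y$;
\item $G(X) \isoa G(Y)$ if and only if $X^* \cong Y^*$ as abstract modules.
\end{enumerate}
For each $m$, the assignment is Borel on the space of quotients of $\mathbb{F}_p[\Lambda]^m$.
\end{theorem}

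The examples also work for the monoids considered in \cite{BEKP}.

\begin{corollary}\label{monoids}
Theorems~\ref{main_theorem} and~\ref{second_theorem} remain true if each group is replaced by the monoid of elementary self-embeddings of the corresponding structure.
\end{corollary}

We mention what we do not prove. Theorem~\ref{main_theorem} is a lower bound, and we do not determine the exact complexity of $\isoa$. All our groups have an infinite compact normal subgroup, so they say nothing about reconstruction for structures without algebraicity. Finally, the discontinuous isomorphisms are obtained using the axiom of choice, which is unavoidable \cite{Las}.

\medskip
\noindent Here is the idea of the proofs. All the groups $G(X)$ are finite covers of one $\omega$-categorical hypergraph $M$, built by Hrushovski's method \cite{Hru}. As usual for finite covers \cite{EIM}, the abelian part of the kernel is the dual of a discrete $\mrm{Aut}(M)$-module. In our case it consists of the functions $M \to X^*$ which satisfy one linear equation for each edge of $M$, and the coefficients of these equations are generators of $\Lambda$. Every vertex lies on edges of every kind, which makes the group oligomorphic although $X$ is infinite. On the other hand $M$ is so sparse that the equations are independent, which allows us to read $X^*$ off the abstract group. It then remains to find many modules with the same abstract dual. We use modules over a lamplighter group, where the dual sees a sequence of closed sets only through its union.

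The sparseness of Hrushovski's structures was exploited for a different purpose by Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN}. The counting in Lemma~\ref{counting} is the familiar unique neighbour argument for expanders. That finite covers could be a source of non-smoothness was suggested in \cite{NP}.

\medskip
\noindent Section~2 contains the proof of Theorem~\ref{realization}. In Section~3 we construct the modules and deduce the other results.

\section{The proof of the realization theorem}

\begin{hypothesis}\label{hyp}
In this section $k = \mathbb{F}_p$, and $s_1, \dots, s_r$ are elements which generate the group $\Lambda$ as a monoid. Modules are left $k[\Lambda]$-modules. The action on a dual is given by $(\xi \lambda)(x) = \xi(\lambda x)$.
\end{hypothesis}

We begin with the base structure, which depends only on $r$.

\begin{definition}\label{def_hypergraph}
\begin{enumerate}[(1)]
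\item An \emph{edge} consists of a set of four \emph{vertices}, one of which is distinguished as the \emph{apex}, together with a \emph{colour} in $\{1, \dots, r\}$. We write $(a; b, c, d)$ for an edge with apex $a$. A \emph{hypergraph} is a set together with a family of edges on it. Subsets carry the induced structure.
\item For a finite hypergraph $A$ with $e(A)$ edges, let $\delta(A) = |A| - 2e(A)$.
\item A finite subset $A$ of a hypergraph $B$ is \emph{closed} in $B$, written $A \closed B$, if $\delta(T) > \delta(A)$ for every finite $T$ with $A \subsetneq T \subseteq B$.
\item $\mathcal{C}$ is the class of finite hypergraphs in which $\delta(T) \geq \log_2 |T|$ for every non-empty subset $T$.
\end{enumerate}
\end{definition}

The next two statements are an instance of Hrushovski's construction (see \cite{Hru, EHN}). We include the short verification, since we need the specific constants.

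\begin{lemma}\label{amalgamation}
\begin{enumerate}[(1)]
\item If $A \closed B$ and $T \subseteq B$, then $A \cap T \closed T$.
\item If $A \closed B \closed C$, then $A \closed C$.
\item Let $B_1, B_2 \in \mathcal{C}$, and suppose that $A = B_1 \cap B_2$ is closed in both. Let $C = B_1 \cup B_2$, with no new edges. Then $C \in \mathcal{C}$ and $B_1, B_2 \closed C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\delta$ is submodular. So for finite $T'$ with $A \cap T \subsetneq T' \subseteq T$ we have
$$\delta(T') - \delta(A \cap T) \geq \delta(T' \cup A) - \delta(A) > 0,$$
which is (1). For (2), let $T$ be finite with $A \subsetneq T \subseteq C$. By (1) we have $\delta(T) \geq \delta(T \cap B) \geq \delta(A)$. Equality in both places would give $T = T \cap B = A$.

For (3), let $T \subseteq C$ and put $T_i = T \cap B_i$ and $T_0 = T \cap A$. Then
$$\delta(T) = \delta(T_1) + \delta(T_2) - \delta(T_0),$$
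and $T_0 \closed T_i$ by (1). Taking $T \supsetneq B_i$ shows that $B_i \closed C$. To see that $C \in \mathcal{C}$, we may assume that $T$ is contained in neither $B_i$ and that $|T_1| \geq |T_2|$. Then $\delta(T) \geq \delta(T_1) + 1 \geq \log_2 (2|T_1|) \geq \log_2 |T|$.
\end{proof}

The empty set is closed in every member of $\mathcal{C}$. So Fra\"iss\'e's construction, with $\closed$ in place of inclusion, yields a countable hypergraph $M$ with the following properties:
\begin{enumerate}[(M1)]
\item $M$ is the union of a chain of finite closed subsets, each of which is in $\mathcal{C}$;
\item if $A \closed M$ and $A \closed B \in \mathcal{C}$, then $B$ embeds over $A$ onto a closed subset of $M$;
\item every isomorphism between closed subsets of $M$ extends to an automorphism.
\end{enumerate}
From now on ``closed set'' means a finite closed subset of $M$, and $\Gamma = \mrm{Aut}(M)$. By Lemma~\ref{amalgamation}, an intersection of closed sets is closed.

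\begin{proposition}\label{base}
\begin{enumerate}[(1)]
\item $\Gamma$ is oligomorphic.
\item Singletons are closed. The vertex set of an edge is closed and carries no other edge.
\item $\Gamma$ is transitive on $M$ and on the edges of each colour. Every vertex is the apex of an edge of each colour. The stabilizer of an edge $(a; b, c, d)$ induces the full symmetric group on $\{b, c, d\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T \subseteq M$ have $n$ elements, and consider its finite supersets with the least possible value of $\delta$. This value is at most $n$, so these supersets have at most $2^n$ elements. A maximal one is closed. Hence (1) follows from (M3).

Sets with at most three elements carry no edge. If $\delta(T) \leq 1$ then $|T| \leq 2$, and so $|T| \leq 1$. If $\delta(T) \leq 2$ then $|T| \leq 4$, and if $|T| = 4$ then $\delta(T) \geq 2$. This gives (2). A single edge is in $\mathcal{C}$ and its apex is closed in it, so (3) follows from (2), (M2) and (M3).
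\end{proof}

We need two more facts about $M$. The first provides automorphisms which move as much as possible.

\begin{lemma}\label{moving}
For every closed set $A$ there is $g \in \Gamma$ which fixes $A$ pointwise and has no finite orbit outside $A$.
\end{lemma}

\begin{proof}
We build $g$ by back and forth, starting from $\mrm{id}_A$. The approximations are isomorphisms $h\colon D \to D'$ between closed sets which extend $\mrm{id}_A$ and have no cycle outside $A$. Given such an $h$, let $B$ be a closed set containing $D \cup D'$ and the next element of $M$. Extend $h$ to an isomorphism $h'$ from $B$ onto an abstract copy $B'$ with $B \cap B' = D'$. By Lemma~\ref{amalgamation}(3) and (M2), we may take $B'$ to be a closed subset of $M$. A cycle of $h'$ lies in $B \cap B' = D'$, hence also in $h'^{-1}(D') = D$, and so it is a cycle of $h$. The range is extended in the same way.
\end{proof}

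The second fact is where sparseness enters.

\begin{lemma}\label{counting}
Let $A$ and $B$ be closed sets. Let $\mathcal{E}$ be a non-empty finite set of edges, none of which is contained in $A$ or in $B$. Then some vertex outside $A \cup B$ lies on exactly one edge of $\mathcal{E}$.
\end{lemma}

\begin{proof}
Let $n = |\mathcal{E}|$ and let $V$ be the set of vertices of the edges in $\mathcal{E}$. Put $i_A = \sum_{e \in \mathcal{E}} |e \cap A|$ and $i_B = \sum_{e \in \mathcal{E}} |e \cap B|$. As $A$ is closed,
$$0 < \delta(A \cup V) - \delta(A) \leq |V \setminus A| - 2n.$$
Let $u$ be the number of vertices in $V \setminus A$ which lie on exactly one edge of $\mathcal{E}$. Counting incidences outside $A$ gives
$$4n - i_A \geq 2|V \setminus A| - u > 4n - u,$$
so $u > i_A$. If the lemma fails, these $u$ vertices all lie in $B$, and so $i_B \geq u > i_A$. By symmetry $i_A > i_B$ as well, which is absurd.
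\end{proof}

We now attach to a module a compact abelian group on which $\Gamma$ acts.

\begin{definition}\label{def_kernel}
Let $X$ be a module.
\begin{enumerate}[(1)]
\item For $A \subseteq M$, let $X[A]$ be the $k$-vector space of finite formal sums $\sum_{a \in A} x_a[a]$ with $x_a \in X$.
\item For an edge $e = (a; b, c, d)$ of colour $i$ and $x \in X$, let
$$\partial_e(x) = (s_i x)[a] - x[b] - x[c] - x[d].$$
\item Let $U(X)$ be the quotient of $X[M]$ by the span of all the $\partial_e(x)$. Let $U_A$ be the image of $X[A]$ in $U(X)$.
\item Let $K(X)$ be the group of all $f\colon M \to X^*$ such that
\begin{equation}\tag{$\star$}\label{edge_equation}
f(a)s_i = f(b) + f(c) + f(d)
\end{equation}
for every $i$ and every edge $(a; b, c, d)$ of colour $i$.
\end{enumerate}
\end{definition}

The group $\Gamma$ acts on $U(X)$ by $g(x[a]) = x[ga]$ and on $K(X)$ by $(gf)(a) = f(g^{-1}a)$. The pairing $\langle f, x[a] \rangle = f(a)(x)$ identifies $K(X)$ with the full linear dual of $U(X)$. We give $K(X)$ the compact topology it inherits from $(X^*)^M$.

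\begin{lemma}\label{supports}
Let $A$ and $B$ be closed sets.
\begin{enumerate}[(1)]
\item The kernel of $X[A] \to U(X)$ is spanned by the $\partial_e(x)$ with $e \subseteq A$.
\item $U_A \cap U_B = U_{A \cap B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u \in X[A]$ and $v \in X[B]$ have the same image. Write $u - v = \sum_{e \in \mathcal{E}} \partial_e(x_e)$ with $\mathcal{E}$ finite and all $x_e \neq 0$. Let $\mathcal{E}_0$ consist of the edges in $\mathcal{E}$ which are contained neither in $A$ nor in $B$. The sum $\sum_{e \in \mathcal{E}_0} \partial_e(x_e)$ lies in $X[A \cup B]$. Since the $s_i$ are invertible, $\partial_e(x_e)$ has a non-zero coefficient at each vertex of $e$. So $\mathcal{E}_0 = \emptyset$ by Lemma~\ref{counting}. Taking $B = A$ and $v = 0$ gives (1). In general we get
$$u - \sum_{e \in \mathcal{E},\, e \subseteq A} \partial_e(x_e) = v + \sum_{e \in \mathcal{E},\, e \not\subseteq A} \partial_e(x_e).$$
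The left side lies in $X[A]$ and the right side in $X[B]$. So both lie in $X[A \cap B]$, which gives (2).
\end{proof}

The following proposition is the key to the proof. It describes evaluation at a vertex in terms of the abstract action of $\Gamma$ on $K(X)$, with no closure taken.

\begin{proposition}\label{evaluation}
\begin{enumerate}[(1)]
\item Let $A$ be closed. Every map $A \to X^*$ which satisfies \eqref{edge_equation} for the edges in $A$ extends to an element of $K(X)$.
\item For $a \in M$, the group $\{f \in K(X) : f(a) = 0\}$ is generated by the elements $gf - f$ with $f \in K(X)$ and $g \in \Gamma_a$, where $\Gamma_a$ is the stabilizer of $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{supports}(1), a map as in (1) defines a linear functional on $U_A$. This functional extends to $U(X)$.

In (2), every element $gf - f$ with $g \in \Gamma_a$ vanishes at $a$. For the converse, use Lemma~\ref{moving} to choose $g \in \Gamma_a$ with no finite orbit other than $\{a\}$. By Lemma~\ref{supports}(2), for each $u \in U(X)$ there is a least closed set $A$ with $u \in U_A$. If $gu = u$ then $gA = A$, and so $A \subseteq \{a\}$. Hence the kernel of the linear map $g^{-1} - 1$ on $U(X)$ is $U_{\{a\}}$. The image of the transpose of a linear map is the annihilator of its kernel. Therefore
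$$(g - 1)K(X) = \{f \in K(X) : f(a) = 0\}. \qedhere$$
\end{proof}

We can now define the groups. We add some finite simple groups to the kernel. Their only role is to make the vertices and edges of $M$ visible in the abstract group.

\begin{definition}\label{def_group}
Let $\Omega_0 = M$, and for $1 \leq i \leq r$ let $\Omega_i$ be the set of edges of colour $i$. Let $P = \prod_{i = 0}^r \mrm{Alt}(5 + i)^{\Omega_i}$, with $\Gamma$ permuting the coordinates. We define the Polish group
$$G(X) = (K(X) \times P) \rtimes \Gamma.$$
If $x_1, \dots, x_m$ generate $X$, we let $G(X)$ act on the countable set
$$\Omega = (M \times \{1, \dots, m\} \times k) \;\sqcup\; \bigsqcup_{i = 0}^r (\Omega_i \times \{1, \dots, 5 + i\})$$
as follows. The group $\Gamma$ acts on first coordinates. The group $P$ acts naturally on the fibres of the second part. An element $f \in K(X)$ acts on the first part by $(a, j, t) \mapsto (a, j, t + f(a)(x_j))$.
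\end{definition}

\begin{proposition}\label{oligomorphic}
This action is a topological isomorphism of $G(X)$ onto a closed oligomorphic subgroup of $\mrm{Sym}(\Omega)$. For $X = k[\Lambda]^m/J$ with its standard generators, this subgroup is a Borel function of $J$.
\end{proposition}

\begin{proof}
Every vertex $a$ is the apex of an edge $(a; b, c, d)$ of colour $i$, and then $(s_i x)[a] = x[b] + x[c] + x[d]$ in $U(X)$. By induction on the length of a word in $s_1, \dots, s_r$, the elements $x_j[a]$ span $U(X)$. So $K(X)$ acts faithfully, and hence so does $G(X)$. The action is continuous. Its image is closed, being the product of the compact group $K(X) \times P$ and the closed group $\Gamma$. A continuous bijective homomorphism of Polish groups is a homeomorphism. The subgroup $\Gamma$ is already oligomorphic on $\Omega$, by Proposition~\ref{base}(1).

For Borelness, fix a finite partial injection of $\Omega$. We must check that the set of $J$ for which it extends to an element of $G(X)$ is Borel. It extends if and only if two conditions hold. The first is that it extends to an element of $(k^{M \times \{1, \dots, m\}} \times P) \rtimes \Gamma$, and this does not depend on $J$. The second is that the finitely many values $f(a)(x_j)$ which it prescribes respect all linear relations among the corresponding elements $x_j[a]$ of $U(X)$. A given linear combination of these elements vanishes if and only if it lies in
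$$J[M] + \mrm{span}\{\partial_e(x) : e \text{ an edge},\ x \in k[\Lambda]^m\},$$
and this is an open condition on $J$.
\end{proof}

Next we show that every abstract isomorphism respects the base.

\begin{lemma}\label{rigidity}
Let $\alpha\colon G(X) \to G(Y)$ be an abstract isomorphism. After composing $\alpha$ with an inner automorphism, it restricts to a $\Gamma$-equivariant isomorphism $K(X) \to K(Y)$.
\end{lemma}

\begin{proof}
For $w \in \Omega_i$ let $S_w \leq P$ be the coordinate subgroup at $w$, and let $N_i = \bigoplus_{w \in \Omega_i} S_w$. Since $\Gamma$ is transitive on $\Omega_i$, the group $N_i$ is a minimal normal subgroup of $G(X)$. An element which normalizes every $S_w$ acts trivially on $M$. So the intersection of the normalizers of the $S_w$ is $K(X) \times P$, and the intersection of their centralizers is $K(X)$. A minimal normal subgroup different from all the $N_i$ centralizes them, and is therefore abelian.

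Thus $N_0, \dots, N_r$ are the only non-abelian minimal normal subgroups of $G(X)$, and likewise of $G(Y)$. They are pairwise non-isomorphic, and the minimal normal subgroups of $N_i$ are the $S_w$ with $w \in \Omega_i$. Hence there are permutations $\sigma_i$ of $\Omega_i$ with $\alpha(S_w) = S_{\sigma_i(w)}$. It follows that $\alpha(K(X)) = K(Y)$ and that $\alpha$ induces an automorphism $\bar{\alpha}$ of $\Gamma$. Moreover
$$\sigma_i(gw) = \bar{\alpha}(g)\sigma_i(w) \quad \text{for } g \in \Gamma,\ w \in \Omega_i.$$

In particular $\bar{\alpha}$ is conjugation by $\sigma_0$, and it carries the stabilizer of an edge $e \in \Omega_i$ to the stabilizer of $\sigma_i(e)$. By Proposition~\ref{base} and Lemma~\ref{moving}, the vertices of an edge are the points with a finite orbit under its stabilizer, and the apex is the unique fixed point. So $\sigma_0$ maps $e$ onto $\sigma_i(e)$, respecting the apex. Hence $\sigma_0 \in \Gamma$, and after composing with an inner automorphism we may assume that $\bar{\alpha} = \mrm{id}_\Gamma$. As $K(Y) \times P$ centralizes $K(Y)$, the restriction of $\alpha$ to $K(X)$ is then $\Gamma$-equivariant.
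\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
By Proposition~\ref{oligomorphic}, only (1) and (2) remain. Let $\theta\colon X^* \to Y^*$ be an isomorphism of abstract modules. Then $f \mapsto \theta \circ f$ is a $\Gamma$-equivariant isomorphism $K(X) \to K(Y)$, and so $G(X) \isoa G(Y)$. If $\theta$ is dual to an isomorphism $Y \to X$, this isomorphism of groups is a homeomorphism.

Conversely, let $\alpha\colon G(X) \to G(Y)$ be an abstract isomorphism, and let $\beta\colon K(X) \to K(Y)$ be given by Lemma~\ref{rigidity}. By Proposition~\ref{evaluation}(2), for every $a \in M$ we have $f(a) = 0$ if and only if $(\beta f)(a) = 0$. Evaluation at $a$ is onto by Proposition~\ref{evaluation}(1). So there are additive bijections $\theta_a\colon X^* \to Y^*$ with
$$(\beta f)(a) = \theta_a(f(a)) \quad \text{for all } f \in K(X).$$
They are $k$-linear because $k$ is a prime field. Since $\beta$ is $\Gamma$-equivariant and $\Gamma$ is transitive on $M$, all the $\theta_a$ are equal to one map $\theta$.

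Let $\xi \in X^*$ and let $(a; b, c, d)$ be an edge of colour $i$. By Proposition~\ref{evaluation}(1) there is $f \in K(X)$ with $f(a) = \xi$, $f(b) = \xi s_i$ and $f(c) = f(d) = 0$. Equation \eqref{edge_equation} for $\beta f$ reads $\theta(\xi)s_i = \theta(\xi s_i)$. So $\theta$ is an isomorphism of modules, which proves (2).

If $\alpha$ is continuous, so is $\beta$. Evaluation at $a$ is a continuous surjection of compact groups, hence a quotient map, and so $\theta$ is continuous. By Pontryagin duality $\theta$ is dual to an isomorphism $Y \to X$. This proves (1).
\end{proof}

\section{Abstract isomorphisms}

We now apply Theorem~\ref{realization} to a lamplighter group. Its group algebra contains the algebra of locally constant functions on a Cantor space, so closed sets give rise to modules.

\begin{notation}\label{lamplighter}
\begin{enumerate}[(1)]
\item Let $k = \mathbb{F}_3$ and $\Delta = F \times \mathbb{Z}$, and let $\tau$ be the generator $1$ of the factor $\mathbb{Z}$. The group $\Delta$ acts on $2^\Delta$ by $(\gamma z)(\varepsilon) = z(\gamma^{-1}\varepsilon)$.
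\item Let $\Lambda = (\mathbb{Z}/2\mathbb{Z}) \wr \Delta$ be the restricted wreath product, which is finitely generated, and let $R = k[\Lambda]$.
\item For closed $Z \subseteq 2^\Delta$, let $C(Z)$ be the algebra of locally constant functions $Z \to k$. Let $B = C(2^\Delta)$, and let $I_Z \subseteq B$ be the ideal of functions vanishing on $Z$. Thus $C(Z) = B/I_Z$.
\item Let $D(Z) = C(Z)^*$, regarded as an abstract $B$-module. We identify it with the annihilator of $I_Z$ in $B^*$.
\end{enumerate}
\end{notation}

Sending the lamp at $\varepsilon \in \Delta$ to the function $z \mapsto (-1)^{z(\varepsilon)}$ identifies the group algebra of the base group of $\Lambda$ with $B$. Then $R = \bigoplus_{\gamma \in \Delta} \gamma B$, and $\gamma \varphi \gamma^{-1} = \varphi \circ \gamma^{-1}$ for $\varphi \in B$. Every $\varphi \in B$ satisfies $\varphi^3 = \varphi$. So $B$ is von Neumann regular, and all $B$-modules are flat. The dual of a flat module $N$ is injective, because $\mrm{Hom}_B(-, N^*) = (- \otimes_B N)^*$. Hence \emph{every $D(Z)$ is an injective $B$-module}.

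\begin{definition}\label{def_induced}
For closed $Z \subseteq 2^\Delta$, let $X(Z) = R \otimes_B C(Z) = R/RI_Z$.
\end{definition}

We record three properties of these cyclic modules.
\begin{enumerate}[(X1)]
\item $X(\gamma Z) \cong X(Z)$ for $\gamma \in \Delta$, since $RI_{\gamma Z} = RI_Z\gamma^{-1}$.
\item As a $B$-module, $X(Z) \cong \bigoplus_{\gamma \in \Delta} C(\gamma Z)$.
\item $X(Z)^* \cong \mrm{Co}(D(Z))$, where $\mrm{Co} = \mrm{Hom}_B(R, -)$. The functor $\mrm{Co}$ commutes with direct products.
\end{enumerate}

The next lemma explains why an abstract dual cannot tell how a $K_\sigma$ set was cut into closed pieces.

\begin{lemma}\label{absorption}
Let $(Z_n)_{n<\omega}$ and $(Z'_n)_{n<\omega}$ be sequences of closed subsets of $2^\Delta$ with the same union, and suppose that in each sequence every term occurs infinitely often. Then $W = \prod_n D(Z_n)$ and $W' = \prod_n D(Z'_n)$ are isomorphic $B$-modules.
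\end{lemma}

\begin{proof}
Notice that $W \cong W^\omega$ and $W' \cong (W')^\omega$. We first show that $D(L)$ embeds in $W$ for every closed $L \subseteq \bigcup_n Z_n$.

Define a decreasing sequence of closed sets $L_\nu$, with $L_0 = L$ and intersections at limit stages. If $L_\nu \neq \emptyset$, the Baire category theorem gives a non-empty relatively clopen $V_\nu \subseteq L_\nu$ which is contained in some $Z_n$. Put $L_{\nu + 1} = L_\nu \setminus V_\nu$. The sequence reaches the empty set at a countable stage $\eta$. We have
$$D(L_\nu) = D(V_\nu) \oplus D(L_{\nu + 1}).$$
At a limit $\mu$, compactness gives $I_{L_\mu} = \bigcup_{\nu < \mu} I_{L_\nu}$, and so $D(L_\mu) = \bigcap_{\nu < \mu} D(L_\nu)$.

As $D(V_\nu)$ is injective, the projection $D(L_\nu) \to D(V_\nu)$ extends to a homomorphism $\pi_\nu\colon D(L) \to D(V_\nu)$. Let $\xi \in D(L)$ be non-zero. The least $\mu$ with $\xi \notin D(L_\mu)$ is a successor $\nu + 1$, and then $\pi_\nu(\xi) \neq 0$. So $D(L)$ embeds in $\prod_{\nu < \eta} D(V_\nu)$. Each $D(V_\nu)$ is contained in some $D(Z_n)$, so this product embeds in $W^\omega \cong W$.

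It follows that $W'$ embeds in $W^\omega \cong W$. Since $W'$ is injective, $W \cong W' \times N$ for some $N$. Eilenberg's swindle now gives
$$W \cong W^\omega \cong (W')^\omega \times N^\omega \cong W' \times (W')^\omega \times N^\omega \cong W' \times W.$$
By symmetry $W' \cong W \times W'$, and so $W \cong W'$.
\end{proof}

To use the lemma we must fit infinitely many closed sets into one finitely generated module. We do so by pushing them to infinity with $\tau$.

\begin{definition}\label{def_sequence}
\begin{enumerate}[(1)]
\item For $y \in 2^F$, let $c(y) \in 2^\Delta$ take the value $1$ at $(\gamma, 0)$ and the value $y(\gamma)$ at $(\gamma, 1)$, for all $\gamma \in F$, and the value $0$ elsewhere. Let $\mathbf{0} \in 2^\Delta$ be the zero function.
\item Fix a map $n \mapsto n'$ from $\omega$ to $\omega$ which takes every value infinitely often. For a sequence $\bar{K} = (K_n)_{n<\omega}$ of closed subsets of $2^F$, let
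$$Z(\bar{K}) = \{\mathbf{0}\} \cup \bigcup_{n < \omega} \tau^n c(K_{n'}).$$
\item Let $X_{\bar{K}} = X(Z(\bar{K}))$.
\end{enumerate}
\end{definition}

The map $c$ is a continuous $F$-equivariant injection. The least level $F \times \{j\}$ on which $\tau^n c(y)$ is non-zero is $j = n$. So $c(y)$ and $c(y')$ lie in the same $\Delta$-orbit if and only if $y \in Fy'$. For the same reason, the sets $\tau^n c(2^F)$ are pairwise disjoint and converge to $\mathbf{0}$. Hence $Z(\bar{K})$ is closed, and each $\tau^n c(K_{n'})$ is clopen in it.

An element $\sum_\gamma \gamma\varphi_\gamma$ of $R$ lies in $RI_{Z(\bar{K})}$ if and only if every $\varphi_\gamma$ vanishes on $Z(\bar{K})$. So this left ideal is a Borel function of $\bar{K}$. By Theorem~\ref{realization}, the map $\bar{K} \mapsto G(X_{\bar{K}})$ is Borel.

\begin{proposition}\label{duals}
Let $\bar{K}$ and $\bar{L}$ be sequences of closed subsets of $2^F$.
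\begin{enumerate}[(1)]
\item If $\bigcup_n K_n = \bigcup_n L_n$, then $X_{\bar{K}}^* \cong X_{\bar{L}}^*$ as abstract modules.
\item If $X_{\bar{K}}^* \cong X_{\bar{L}}^*$ as abstract modules, then $F \cdot \bigcup_n K_n = F \cdot \bigcup_n L_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z = Z(\bar{K})$. A locally constant function on $Z$ which vanishes at $\mathbf{0}$ vanishes on all but finitely many of the sets $\tau^n c(K_{n'})$. So there is an exact sequence of $B$-modules
$$0 \to \bigoplus_n C(\tau^n c(K_{n'})) \to C(Z) \to C(\{\mathbf{0}\}) \to 0.$$
Its dual splits, because $D(\{\mathbf{0}\})$ is injective. Using (X3) and (X1) we obtain
\begin{align*}
X_{\bar{K}}^* &\cong X(\{\mathbf{0}\})^* \times \prod_n X(\tau^n c(K_{n'}))^* \\
&\cong X(\{\mathbf{0}\})^* \times \prod_n X(c(K_{n'}))^* \\
&\cong X(\{\mathbf{0}\})^* \times \mrm{Co}\Big(\prod_n D(c(K_{n'}))\Big).
\end{align*}
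By Lemma~\ref{absorption}, the last module depends up to isomorphism only on $\bigcup_n K_n$. This proves (1).

For (2), let $z \in 2^\Delta$, and consider the $\xi \in X_{\bar{K}}^*$ with $\xi\varphi = \varphi(z)\xi$ for all $\varphi \in B$. They are the functionals on $X_{\bar{K}}/I_{\{z\}}X_{\bar{K}}$. By (X2), this quotient is non-zero if and only if $z \in \gamma Z$ for some $\gamma \in \Delta$. So the abstract module $X_{\bar{K}}^*$ determines the set $\Delta \cdot Z$. Finally, $c(y) \in \Delta \cdot Z$ if and only if $y \in F \cdot \bigcup_n K_n$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main_theorem}]
Let $u$ be a free generator of $F$. For $x \in 2^\omega$, let $\iota(x) \in 2^F$ be the characteristic function of $\{1\} \cup \{u^{n+1} : x(n) = 1\}$. The map $\iota$ is a continuous injection. If $\gamma\iota(x) = \iota(x')$, then both $\gamma$ and $\gamma^{-1}$ are non-negative powers of $u$, so $\gamma = 1$ and $x = x'$. Hence a subset $A$ of $2^\omega$ is determined by $F \cdot \iota(A)$.

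For a sequence $\bar{K}$ of closed subsets of $2^\omega$, let $H_{\bar{K}} = G(X_{(\iota(K_n))_n})$. By Theorem~\ref{realization}(2) and Proposition~\ref{duals},
$$H_{\bar{K}} \isoa H_{\bar{L}} \;\Leftrightarrow\; \bigcup_n K_n = \bigcup_n L_n.$$
So $\bar{K} \mapsto H_{\bar{K}}$ is a Borel reduction of $=_{K_\sigma}$ to $\isoa$.

Let $H$ be the group attached to the constant sequence with value $2^\omega$. For $t = (t_0, \dots, t_{\ell - 1}) \in \omega^{<\omega}$, let $[t] \subseteq 2^\omega$ be the clopen set of sequences beginning with $0^{t_0}1\,0^{t_1}1 \cdots 0^{t_{\ell - 1}}1$. Given a tree $T$ on $\omega$, let $\bar{K}^T$ list, in a fixed order, the following closed sets:
\begin{enumerate}[(a)]
\item the singleton of each eventually zero sequence;
\item for each $t \in \omega^{<\omega}$, the set $[t]$ if $t \notin T$, and the empty set if $t \in T$.
\end{enumerate}
The points not covered by $\bar{K}^T$ correspond to the infinite branches of $T$. So $H_{\bar{K}^T} \isoa H$ if and only if $T$ is well-founded. The set of well-founded trees is $\boldsymbol{\Pi}^1_1$-complete \cite{Kec}. Hence the class of $H$ is $\boldsymbol{\Pi}^1_1$-hard. In particular it is not analytic, and so neither is $\isoa$.
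\end{proof}

\begin{proof}[Proof of Corollary~\ref{main_corollary}]
By Rosendal \cite{Ros}, every $K_\sigma$ equivalence relation is Borel reducible to the relation $\sup_n |x(n) - y(n)| < \infty$ on the Cantor space $\prod_{n \geq 1} \{0, \dots, n - 1\}$. This relation reduces to $=_{K_\sigma}$ by sending $x$ to the sequence of closed sets $\{y : \sup_n |x(n) - y(n)| \leq \ell\}$, for $\ell < \omega$. Equality of countable sets of reals is the restriction of $=_{K_\sigma}$ to sequences of singletons. A relation which is Borel reducible to an analytic one is analytic. Finally, $\isot$ is Borel and reduces to $E_\infty$ by \cite{NST}, and $E_\infty$ is a $K_\sigma$ relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second_theorem}]
For $y \in 2^F$, let $\bar{K}^y = (\{y\}, 2^F, 2^F, \dots)$. Put $Z_y = Z(\bar{K}^y)$ and $G_y = G(X(Z_y))$. All the sequences $\bar{K}^y$ have the same union, so (1) follows from Proposition~\ref{duals}(1) and Theorem~\ref{realization}(2).

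By Theorem~\ref{realization}(1), it remains to show that $X(Z_y) \cong X(Z_{y'})$ if and only if $y' \in Fy$. If $y' = \gamma y$ with $\gamma \in F$, then $Z_{y'} = \gamma Z_y$, and we apply (X1).

For the converse, call $z \in 2^\Delta$ a \emph{weight} of a module if the module has a non-zero element $x$ with $\varphi x = \varphi(z)x$ for all $\varphi \in B$. The weights of the $B$-module $C(Z)$ are the isolated points of $Z$. The isolated points of $Z_y$ are the points $\tau^n c(y)$ with $n' = 0$, since $2^F$ is perfect and $\mathbf{0}$ is a limit point. By (X2), the set of weights of $X(Z_y)$ is therefore the orbit $\Delta \cdot c(y)$. Isomorphic modules have the same weights, and this orbit determines $Fy$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{continuum}]
The relation $E_\infty$ has $2^{\aleph_0}$ classes, and bi-interpretable $\omega$-categorical structures have topologically isomorphic automorphism groups \cite{AZ}. So this follows from Theorem~\ref{second_theorem}.
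\end{proof}

\begin{proof}[Proof of Corollary~\ref{monoids}]
The monoid of elementary self-embeddings of a countable $\omega$-categorical structure is the pointwise closure of its automorphism group, and its invertible elements are the automorphisms. So an abstract or topological isomorphism of the monoids restricts to one of the groups. A topological isomorphism $G(X) \to G(Y)$ can be taken to come from an isomorphism of modules, by Theorem~\ref{realization}(1). It therefore suffices to show that an isomorphism $\theta\colon X^* \to Y^*$ induces an isomorphism of the closures, which is a homeomorphism when $\theta$ is.

Let $\overline{\Gamma}$ be the closure of $\Gamma$ in $M^M$. Since $K(X) \times P$ is compact, the closure of $G(X)$ in $\Omega^\Omega$ consists of the maps $g \cdot (f, q)$ with $g \in \overline{\Gamma}$, $f \in K(X)$ and $q \in P$. This expression is unique, and the topology is the product topology. Multiplication is given by
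$$g \cdot (f, q) \cdot g' \cdot (f', q') = gg' \cdot \big(f \circ g' + f',\ (q \circ g')\,q'\big).$$
Hence $g \cdot (f, q) \mapsto g \cdot (\theta \circ f, q)$ is as required.
\end{proof}

\end{document}
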